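\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\AF}{\bm{\mathfrak A}}
\newcommand{\BF}{\bm{\mathfrak B}}
\newcommand{\vA}{\mathbf A}
\newcommand{\vB}{\mathbf B}
\newcommand{\vE}{\mathbf E}
\newcommand{\vJ}{\mathbf J}
\newcommand{\vT}{\mathbf T}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\ve}{\mathbf e}
\newcommand{\vj}{\mathbf j}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
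\newcommand{\vw}{\mathbf w}
\newcommand{\vnu}{\bm\nu}
\newcommand{\Hf}{H_{\mathrm{rad}}}
\newcommand{\LC}{\mathcal L}
\newcommand{\GC}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[The local density approximation for the Pauli--Fierz functional]{The local density approximation for the\\ Pauli--Fierz functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the universal functional of quantum-electrodynamical density-functional theory for slowly varying densities and currents, at every value of the coupling constant. The electrons interact through the Coulomb force and with the full continuum of massless photons, under a smooth ultraviolet cutoff. Beyond the Hartree energy and the kinetic energy of the mean flow, the leading term is the energy of a uniform electron--photon gas. It is evaluated at the local density and at the local vorticity shifted by a macroscopic magnetic field, which is determined by a magnetostatic minimization. At zero coupling this justifies the local approximation proposed by Vignale and Rasolt for current-density-functional theory. For irrotational flow it justifies the local density approximation at all couplings. Finally, at every positive coupling the limit depends on the shape of the system, so that no local functional of the density and the vorticity is asymptotically exact.
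\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Practical density-functional theory starts from the local density approximation (LDA), which treats each small part of a system as a uniform electron gas \cite{KS}. Lewin, Lieb and Seiringer proved that this is asymptotically exact for the grand-canonical universal functional when the density varies slowly \cite{LLS}. For systems carrying currents, Vignale and Rasolt proposed a local approximation in the density and the vorticity \cite{VR87,VR88}. The corresponding uniform gas was constructed in \cite{CLT}, but to our knowledge the approximation itself has not been justified.

Approximations based on the uniform gas are also used when the electromagnetic field is quantized \cite{Schafer}. The exact functional $F(\rho,\vj)$ of the Pauli--Fierz Hamiltonian was introduced by Csirik, Laestadius, Penz and Tellgren \cite{CLPT}. They established its convexity and lower semicontinuity, and a Hohenberg--Kohn theorem followed in \cite{CsirikUC}. These results concern a fixed number of electrons. They do not say what the functional looks like for a large system, or whether a local approximation can survive the long-range forces carried by massless photons. This article answers both questions.

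\emph{The uniform electron--photon gas.} Consider jellium of density $\rho$ in a constant magnetic field $\vb$, coupled to the photons of frequency above $\kappa$. We let the volume tend to infinity and then let $\kappa\downarrow0$. The limit $\eps(\rho,\vb)$ of the energy per unit volume exists (Theorem~\ref{thm:gas}).

\emph{Slowly varying densities and currents.} Let $\rho_R(x)=\rho(x/R)$ and $\vu_R(x)=R\vu(x/R)$, so that the density and the vorticity of the velocity field $\vu_R$ are of order one. Our main result (Theorem~\ref{thm:main}) is the expansion
\[
F(\rho_R,\rho_R\vu_R)=D(\rho_R)+\frac12\int\rho_R|\vu_R|^2+R^3\LC+o(R^3),
\]
where $D$ is the Hartree energy and
\[
\LC=\inf_{\va}\int_{\RR^3}\Big(\eps(\rho,\curl\vu+e\curl\va)+\frac12|\curl\va|^2\Big).
\]
It holds for the canonical functional, with both constraints imposed exactly, and for every coupling $e\ge0$.

\emph{Locality and its failure.} If $e=0$ or $\curl\vu=0$, the infimum is attained at $\va=0$ and the LDA is exact to this order (Corollary~\ref{cor:local}). In general the photons build up a macroscopic field $\curl\va$, which is constrained to be divergence-free. For every $e>0$ this makes $\LC$ nonlocal (Theorem~\ref{thm:nonlocal}). The missing nonlocal term has the same order as the exchange--correlation energy.

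\emph{Method and related work.} We compare $F$ with jellium in both directions. For the lower bound, we condition on the soft part of the field, as in \cite{CLPT}, and cut the system into tetrahedra by the Graf--Schenker inequality \cite{GS,HLS}. We choose their size so that the soft field has almost no energy at that wavelength. The field then splits into a locally constant part and a part that can be confined to each tetrahedron. For the upper bound, we reassemble such pieces, screen their electric fields, and average over their positions. The remaining errors in the two constraints are removed by convexity.

Several ingredients adapt known ideas. Screening by truncation of the electric field is in the spirit of \cite{SS}, the averaging follows the floating crystal of \cite{LLSfloat}, and the lamination argument is standard in the calculus of variations \cite{FM}. Without photons or magnetic fields, the thermodynamic limit of jellium is due to Lieb and Narnhofer \cite{LN}, and its equality with the quantum uniform electron gas was recently proved by Csirik \cite{CsirikJ}. For matter coupled to the quantized field, Lieb and Loss proved an extensive lower bound on the free energy \cite{LL}. Self-consistent classical fields enter the density-functional theory of \cite{Tellgren}, and a shape-dependent term was derived for classical lattice dipoles in \cite{Jiang}.

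\emph{Organization of the paper.} Section~\ref{sec:prelim} describes the model and the results that we quote. Section~\ref{sec:main} contains the statements and Section~\ref{sec:proofs} their proofs.

\section{Preliminary notions}\label{sec:prelim}

\subsection{The Pauli--Fierz functional}

Fix $e\ge0$ and a radial function $\varphi\in C_c^\infty(\RR^3)$ with $0\le\varphi\le1$, equal to one near the origin and supported in $|k|\le\Lambda$. The quantized vector potential is
\begin{equation}\label{field}
\AF(x)=\sum_{\lambda=1}^2\int_{\RR^3}\frac{\varphi(k)\,\bm\epsilon_\lambda(k)}{\sqrt{2(2\pi)^3|k|}}\big(e^{\ii k\cdot x}a_\lambda(k)+e^{-\ii k\cdot x}a_\lambda^\dag(k)\big)\dd k,
\end{equation}
and $\Hf=\mathrm d\varGamma(|k|)$. This is the model of \cite{CLPT} with form factor $(2\pi)^{-3/2}\varphi(k)|k|^{-1/2}$. We write $\varPhi(f)=a(f)+a^\dag(f)$. The electrons are spinless fermions. Their kinetic energy in a classical vector potential $\vA$ is
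\[
K(\vA)=\frac12\sum_i\big(-\ii\nabla_i-\vA(x_i)-e\AF(x_i)\big)^2 .
\]
A \emph{state} is a density matrix of electrons and photons with finite energy and, unless stated otherwise, a fixed electron number $n$. Expectations $\ex{\cdot}$ are taken in the form sense. A state $\Gamma$ has a density $\rho_\Gamma$ and a combined current density $\vj_\Gamma$, defined by
\[
\int\vv\cdot\vj_\Gamma=\operatorname{Re}\Big\langle\sum_i\vv(x_i)\cdot(-\ii\nabla_i-e\AF(x_i))\Big\rangle .
\]
Its \emph{physical current} in the potential $\vA$ is $\vj_\Gamma-\rho_\Gamma\vA$. For $\int\rho=N\in\NN$, the universal functional is
\[
\boxed{F(\rho,\vj)=\inf_{\rho_\Gamma=\rho,\ \vj_\Gamma=\vj}\Big\langle K(0)+\sum_{i<j}\frac1{|x_i-x_j|}+\Hf\Big\rangle,}
\]
where $\Gamma$ runs over $N$-electron states. By \cite[Section~4]{CLPT}, $F$ is convex and lower semicontinuous on $(L^1\cap L^3)\times(L^1\cap L^{3/2})$. It is unchanged if only pure states are admitted, and at $e=0$ it is the mixed-state Vignale--Rasolt functional $F_{\mathrm{VR}}$.

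\subsection{Jellium with an infrared cutoff}

Put $D(f)=\frac12\iint f(x)f(y)|x-y|^{-1}\dd x\dd y$. The Coulomb energy in a background of density $\varrho$ is
\[
V_\varrho=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_i(\varrho*|x|^{-1})(x_i)+D(\varrho),
\]
so that
\begin{equation}\label{indirect}
\ex{V_\varrho}=\Big\langle\sum_{i<j}\frac1{|x_i-x_j|}\Big\rangle-D(\rho_\Gamma)+D(\varrho-\rho_\Gamma).
\end{equation}
Fix a radial function $0\le\theta\le1$, equal to one for $|k|\le1$ and to zero for $|k|\ge2$, such that $\theta$ and $\sqrt{1-\theta^2}$ are smooth. Put $\theta_\kappa(k)=\theta(k/\kappa)$ and $\theta_0=0$. We always take $\kappa$ so small that $\varphi=1$ on $|k|\le2\kappa$. Replacing $\varphi$ in \eqref{field} by $\varphi_\kappa=\varphi\sqrt{1-\theta_\kappa^2}$ defines $\AF_\kappa$ and $K_\kappa(\vA)$. Set
\[
H_\kappa(\varrho,\vA)=K_\kappa(\vA)+V_\varrho+\Hf .
\]
Let $E_\kappa(\Omega,\varrho,\vA)$ be the infimum of $\ex{H_\kappa(\varrho,\vA)}$ over all $n\ge0$ and all $n$-electron states with Dirichlet conditions in $\Omega$. The photons are not confined.

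\subsection{Quoted results}

\begin{enumerate}[(Q1)]
\item \emph{The Lieb--Oxford and Lieb--Thirring inequalities} \cite{LS}: for every state,
\[
\Big\langle\sum_{i<j}|x_i-x_j|^{-1}\Big\rangle\ge D(\rho_\Gamma)-C\int\rho_\Gamma^{4/3},\qquad \int\rho_\Gamma^{5/3}\le C\ex{K_\kappa(\vA)} .
\]
The second constant does not depend on the vector potential. That inequality extends to the quantized potential, whose components commute, by Jensen's inequality.
\item \emph{Lieb's variational principle} \cite{Lieb}: if $0\le\gamma\le1$ has trace $n\in\NN$, there is an $n$-electron density matrix with one-particle density matrix $\gamma$ and Coulomb repulsion at most $D(\rho_\gamma)$.
\item \emph{The Graf--Schenker inequality} \cite{GS}: let $\Delta$ be a fixed tetrahedron dilated by $\ell$, and let $h(x)$ be the average of $|\Delta\cap(\Delta+Ox)|/|\Delta|$ over $O\in\mathrm{SO}(3)$. Then $(1-h(x))/|x|$ is positive definite and bounded by $C/\ell$.
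\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{The uniform electron--photon gas}

Let $B_L$ be the centered ball of radius $L$. For $\rho_0\ge0$ and $\vb\in\RR^3$, put
\[
\eps_{\kappa,L}(\rho_0,\vb)=|B_L|^{-1}E_\kappa\big(B_L,\rho_0\one_{B_L},\tfrac12\vb\times x\big).
\]

\begin{theorem}[Bulk energy]\label{thm:gas}
For every $e\ge0$, the limits
\[
\eps_\kappa=\lim_{L\to\infty}\eps_{\kappa,L}\quad(\kappa>0),\qquad \eps=\lim_{\kappa\downarrow0}\eps_\kappa
\]
exist pointwise. The function $\eps$ is Borel, depends on $\vb$ only through $|\vb|$, and has the following properties.
\begin{enumerate}[(i)]
\item For $\rho_0\le M$, we have $-C_M\rho_0\le\eps(\rho_0,\vb)\le C_M\rho_0(1+|\vb|)$.
\item If $\rho_0>0$, then $\eps(\rho_0,\vb)\to\infty$ as $|\vb|\to\infty$.
\item If $e>0$, then $\vb\mapsto\eps(\rho_0,\vb)+|\vb|^2/(2e^2)$ is convex.
\end{enumerate}
\end{theorem}

At $e=0$, the function $\eps$ is the energy density of ordinary jellium in a constant magnetic field. At $e>0$, the infrared cutoff prevents the gas from changing the mean field $\vb$. Since the cutoff is removed at the end, magnetic domains of any finite size remain possible, and this is the origin of (iii).

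\subsection{Slowly varying densities and currents}

For a density $\rho$ and a vorticity $\vnu$, define
\[
\boxed{\LC(\rho,\vnu)=\inf_{\va\in C_c^\infty(\RR^3;\RR^3)}\int_{\RR^3}\Big(\eps(\rho,\vnu+e\curl\va)+\frac12|\curl\va|^2\Big).}
\]

\begin{theorem}[The functional for slowly varying data]\label{thm:main}
Let $e\ge0$, let $0\le\rho\in C_c^\infty(\RR^3)$ be nonzero, and let $\vu\in C^\infty(\RR^3;\RR^3)$. Put $\rho_R(x)=\rho(x/R)$ and $\vu_R(x)=R\vu(x/R)$. As $R\to\infty$ with $R^3\int\rho\in\NN$,
\[
\boxed{F(\rho_R,\rho_R\vu_R)=D(\rho_R)+\frac12\int\rho_R|\vu_R|^2+R^3\LC(\rho,\curl\vu)+o(R^3).}
\]
\end{theorem}

The first two terms are of order $R^5$. As in \cite{LLS}, the third contains both the internal kinetic energy and the exchange--correlation energy. Here it also contains the photon energy. The proof gives no rate of convergence. It uses the smoothness of $\varphi$, so the hard cutoff considered in \cite{CLPT} is not covered.

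\subsection{Locality and its failure}

\begin{corollary}[Local density approximations]\label{cor:local}
Let $\rho$ and $\vu$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(i)]
\item At $e=0$,
\[
F_{\mathrm{VR}}(\rho_R,\rho_R\vu_R)=D(\rho_R)+\frac12\int\rho_R|\vu_R|^2+\int\eps(\rho_R,\curl\vu_R)+o(R^3).
\]
\item If $\curl\vu=0$, then $\LC(\rho,\curl\vu)=\int\eps(\rho,0)$ for every $e\ge0$. In particular,
\[
F(\rho_R,0)=D(\rho_R)+\int\eps(\rho_R,0)+o(R^3).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
At $e=0$ the choice $\va=0$ is optimal. At $e>0$, the function in Theorem~\ref{thm:gas}(iii) is convex and even. Hence $\eps(\rho,e\vB)+\frac12|\vB|^2\ge\eps(\rho,0)$ for all $\vB$, which gives (ii).
\end{proof}

\begin{theorem}[Shape dependence]\label{thm:nonlocal}
Let $e>0$ and let $0\le\rho\in C_c^\infty(\RR^3)$ be nonzero. For $\lambda>0$, put $\rho^\lambda(x)=\rho(\sqrt\lambda\,x_1,\sqrt\lambda\,x_2,x_3/\lambda)$. There is a constant vector $\vnu$, parallel to $\ve_3$, such that
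\[
\limsup_{\lambda\to\infty}\LC(\rho^\lambda,\vnu)<\int\eps(\rho,\vnu)=\lim_{\lambda\downarrow0}\LC(\rho^\lambda,\vnu).
\]
Consequently, $\LC(\rho,\vnu)$ is not of the form $\int f(\rho(x),\vnu(x))\dd x$ for any function $f$.
\end{theorem}

The last assertion follows because the densities $\rho^\lambda$ are equimeasurable. Thus a needle rotating rigidly about its axis has a lower value of $\LC$ than a flat disk with the same vorticity and the same distribution of densities.

\section{Proofs}\label{sec:proofs}

We fix a bound $M\ge1$ for all backgrounds. Constants $C$ depend on $e$, $\varphi$, $M$ and the fixed profiles. Further dependence is shown by subscripts. Let $g\in C_c^\infty(B_1)$ be real and radial with $\int g^2=1$, and put $g_s(x)=s^{-3/2}g(x/s)$. Let $\vartheta$ be the convolution kernel of the multiplier $\theta_\kappa$. It is a radial Schwartz function with integral one, and $\|\vartheta\|_1$ does not depend on $\kappa$.

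\subsection{A priori bounds and trial states}

For an electron configuration, let $d_i$ be the minimum of $1$ and the distance from $x_i$ to the nearest other electron, and put $X=\sum_id_i^{-1}$. Let $\mu$ be the sum of the uniform probability measures on the spheres of radius $r_0=\min\{1,\Lambda^{-1}\}$ about the electrons.

\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $\Omega$ have diameter at most $L$, where $L\ge1$, and let $0\le\varrho\le M$ vanish outside $\Omega$. Write $H=H_\kappa(\varrho,\vA)$, with $\kappa\ge0$.
\begin{enumerate}[(i)]
\item On $\Omega^n$, we have $|n-\int\varrho|^2\le CL\,D(\mu-\varrho)$ and
\[
V_\varrho\ge\tfrac12D(\mu-\varrho)+\tfrac12X+n-C\big(\textstyle\int\varrho+L\big).
\]
\item Every state in $\Omega$ satisfies
\[
\ex{K_\kappa(\vA)+\Hf+X+n+D(\mu-\varrho)}+D(\varrho-\rho_\Gamma)\le C\big(\ex H+C(\textstyle\int\varrho+L)\big).
\]
\item If $D(\varrho-\varrho')\le s^2L^3$ and $|\vA-\vA'|\le s\le1$ on $\Omega$, then
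\[
|\ex{H_\kappa(\varrho',\vA')}-\ex H|\le Cs\big(\ex H+CL^3\big).
\]
\end{enumerate}
Parts (ii) and (iii) also hold for mixtures of states with different $n$.
\end{lemma}

\begin{proof}
Testing $\mu-\varrho$ against a cutoff at scale $L$ gives the first inequality. By Newton's theorem, two of the spheres interact with energy at most $\min\{|x_i-x_j|^{-1},r_0^{-1}\}$. Smearing an electron changes its interaction with the background by at most $CM$. Hence
\[
V_\varrho\ge D(\mu-\varrho)+\sum_{i<j}\big(|x_i-x_j|^{-1}-r_0^{-1}\big)_+-Cn\ge D(\mu-\varrho)+\tfrac12X-Cn .
\]
Together with the first inequality this gives (i), and therefore the bound on the expectation in (ii). By \eqref{indirect} and (Q1), $D(\varrho-\rho_\Gamma)\le\ex{V_\varrho}+C\ex{K_\kappa(\vA)+n}$, which completes (ii). Part (iii) follows from (ii), \eqref{indirect} and the Cauchy--Schwarz inequality. Mixtures are covered by the convexity of $D$.
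\end{proof}

The next construction uses coherent states with a position-dependent phase. Related constructions appear in \cite{TKH,CLT}.

\begin{lemma}[States with prescribed density and velocity]\label{lem:filler}
Let $0\le\rho\le2M$ have compact support, with $\sqrt\rho\in H^1$ and $\int\rho=n\in\NN$. Let $\vv$ be a $C^1$ vector field and $s>0$. There is an electronic $n$-particle density matrix with density $\rho$, paramagnetic current $\rho\vv$, Coulomb repulsion at most $D(\rho)$, and
\[
\Big\langle\sum_i(-\ii\nabla_i-\vv(x_i))^2\Big\rangle\le\int|\nabla\sqrt\rho|^2+C\int\rho\,\big(1+s^{-2}+s^2|\nabla\vv|^2\big).
\]
\end{lemma}

\begin{proof}
Let $P$ be the centered ball of volume $2M(2\pi)^3$, and put
\begin{gather*}
f_{y,p}(x)=\sqrt{\rho(x)}\,g_s(x-y)\,e^{\ii p\cdot x+\ii\vv(x)\cdot(x-y)},\\
\gamma=\frac1{|P|}\int_{\RR^3}\int_P|f_{y,p}\rangle\langle f_{y,p}|\dd p\dd y .
\end{gather*}
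Extending the $p$-integral to $\RR^3$ shows that $0\le\gamma\le\rho/(2M)\le1$. The density of $\gamma$ is $\rho$. The gradient of the phase is $\vv(x)+p+\sum_m(x-y)_m\nabla v_m(x)$. The last two terms average to zero, since $P$ and $g_s^2$ are even. This gives the current and the kinetic bound. Now apply (Q2).
\end{proof}

Suppose that this density matrix is combined with an independent photon state and that $\vv=\vA+e\ex{\AF_\kappa}$. Then the physical current vanishes, and the fluctuations of the field add at most $\frac{e^2}2\int\rho\ex{|\AF_\kappa|^2}$ to the kinetic energy.

For $\rho_0>0$ and large $L$, define
\begin{equation}\label{smoothball}
\varrho_L=\rho_0\min\{1,\dist(x,B_L^c)/\delta_L\}^2,
\end{equation}
with $\delta_L\in[L^{-1/2},2L^{-1/2}]$ chosen so that $\int\varrho_L\in\NN$. Then $D(\varrho_L-\rho_0\one_{B_L})\le CL^2$ and $\int|\nabla\sqrt{\varrho_L}|^2\le CL^{5/2}$. Apply Lemma~\ref{lem:filler} to $\varrho_L$ with $s=(1+|\vb|)^{-1/2}$ and the photon vacuum. Together with Lemma~\ref{lem:apriori}, this yields
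\begin{equation}\label{bounds}
-C\rho_0-o(1)\le\eps_{\kappa,L}(\rho_0,\vb)\le C\rho_0(1+|\vb|)+o(1)\qquad(L\to\infty),
\end{equation}
uniformly in $\kappa$ and on compact sets of parameters with $\rho_0>0$. Lemma~\ref{lem:apriori}(iii) also shows that $\eps_{\kappa,L}$ is continuous. Clearly $\eps_{\kappa,L}(0,\vb)=0$.

\subsection{Soft photons and classical fields}

Suppose that a cutoff function satisfies $\varphi_1^2=\varphi_2^2+\varphi_3^2$. Add an uncoupled copy of the photon field and rotate the two copies into each other at every $k$. This preserves the radiation energy and turns the field with cutoff $\varphi_1$ into the sum of two independent fields with cutoffs $\varphi_2$ and $\varphi_3$. Tracing out the uncoupled copy can only lower the energy. We call this \emph{splitting} the field.

\begin{lemma}[Soft photons]\label{lem:soft}
Let $\kappa>0$.
\begin{enumerate}[(i)]
\item Let $0\le\kappa'\le\kappa/2$, put $\psi=(\theta_\kappa^2-\theta_{\kappa'}^2)^{1/2}$, and let $\va\in H^1$ have compact support. For every $n$-electron state $\Gamma$ there is a state $\Gamma'$ with the same density such that
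\[
\ex{H_{\kappa'}(\varrho,\vA)}_{\Gamma'}\le\ex{H_\kappa(\varrho,\vA+e\psi(-\ii\nabla)\va)}_\Gamma+\frac12\int|\curl\va|^2+C\kappa^2n .
\]
The physical currents of the two states, each in its own model, agree.
\item Let $\varrho$ vanish outside $B_R$, and suppose that $E_0(B_R,\varrho,\vA)\le CR^3$. There are a divergence-free $\va\in\dot H^1$ and a state in $B_R$ such that, as $R\to\infty$,
\[
\ex{H_\kappa(\varrho,\vA+e\vartheta*\va)}+\frac12\int|\curl\va|^2\le E_0(B_R,\varrho,\vA)+(C\kappa^2+o(1))R^3 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split the field using $\varphi_{\kappa'}^2=\varphi_\kappa^2+\psi^2$. Put the second field in the coherent state determined by the transverse part of $\va$, restricted to $|k|\le2\kappa$. Its energy is at most $\frac12\int|\curl\va|^2$. Its mean is $\psi(-\ii\nabla)\va$ minus a gradient, which we absorb by a gauge transformation. Its fluctuations are independent of $\Gamma$ and have variance at most $C\kappa^2$.

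(ii) Take a pure state with energy within $1$ of the infimum, and split the field using $\varphi^2=\varphi_\kappa^2+\theta_\kappa^2$. Let $H_s$ be the radiation energy of the second field. By Lemma~\ref{lem:apriori}, $\ex{H_s}\le CR^3$. The curl of the second field is $\vartheta*\BF$, where $\BF$ is the magnetic field of its modes $|k|\le2\kappa$ without form factor.

For a divergence-free $\vB\in L^2(B_{2R})$, let $\widetilde\vB$ be its divergence-free extension to $\RR^3$ of least $L^2$ norm. The map $\vB\mapsto\widetilde\vB$ is linear, and it is bounded independently of $R$ by scaling. Expansion in an orthonormal basis gives
\[
\tfrac12\|\widetilde\BF\|_2^2=\sum_m\varPhi(f_m)^2,
\]
where the $f_m$ are real functions of the photon position. The vacuum expectation of this sum is $\sum_m\|f_m\|^2\le C\kappa^4R^3$. A real coherent amplitude $f$ has a mean field $\vB_f$ with $\frac12\|\vB_f\|_2^2=\langle f,|k|f\rangle$. Since $\|\widetilde\vB_f\|_2\le\|\vB_f\|_2$, it follows that $4\sum_m|f_m\rangle\langle f_m|\le|k|$. The bound $\|\varPhi(f)\Psi\|\le2\|a(f)\Psi\|+\|f\|\|\Psi\|$ now gives
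\begin{equation}\label{softenergy}
\tfrac12\|\widetilde\BF\|_2^2\le(1+\kappa^2)H_s+C\kappa^2R^3 .
\end{equation}
Put $S=\sup_{B_R}|\vartheta*(\BF-\widetilde\BF)|$. The two fields agree on $B_{2R}$, and $\ex{|\BF(x)|^2}\le C(\ex{H_s}+1)$ uniformly in $x$. Hence $\ex{S^2}=O(R^{-m})$ for every $m$.

In the Gaussian representation of the second field \cite[Appendix~D]{CLPT}, that field is multiplication by a smooth random potential $\vA_\xi$. The expectation of the Hamiltonian without $H_s$ is then an average of $\ex{H_\kappa(\varrho,\vA+e\vA_\xi)}_\xi$ over the conditional states. By \eqref{softenergy}, some realization $\xi$ satisfies
\[
\ex{H_\kappa(\varrho,\vA+e\vA_\xi)}_\xi+\frac{\|\widetilde\vB_\xi\|_2^2}{2(1+\kappa^2)}+R^{10}S_\xi^2\le E_0(B_R,\varrho,\vA)+(C\kappa^2+o(1))R^3 .
\]
The first term is at least $-CR^3$, so $\|\widetilde\vB_\xi\|_2^2\le CR^3$ and $S_\xi\le CR^{-7/2}$. Let $\va$ be the Coulomb-gauge potential of $\widetilde\vB_\xi$. On $B_R$, the difference $\vA_\xi-\vartheta*\va$ is a gradient plus $O(RS_\xi)$. A gauge transformation and Lemma~\ref{lem:apriori}(iii) finish the proof.
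\end{proof}

For $\kappa>0$, only transverse modes with $\kappa\le|k|\le\Lambda$ are coupled in $H_\kappa$. We use this freedom to make the model short-ranged. Take $L^2(\RR^3;\mathbb C^3)$ as the one-photon space. Replace $|k|$ by a smooth radial dispersion $\omega\ge\kappa/2$ that equals $|k|$ on the coupled shell and is constant for large $k$. Resetting the uncoupled modes to the vacuum converts a state of either version into one of the other, with the same density and current and no larger energy.

From now on we use this version for $\kappa>0$, in the photon position variable. Then $\AF_\kappa(x)=\varPhi(G(\cdot-x))$ with a matrix-valued Schwartz function $G$. The kernel of $\omega$ is a multiple of the delta function plus a Schwartz function, and the photon number is at most $2\Hf/\kappa$.

\subsection{Blocks and bricks}

We introduce two more small parameters, $\eta$ and $t$, and a large length $\ell$. They are chosen in the order $\eta$, $\kappa$, $t$, $\ell$. Below, $o(1)$ refers to $\ell\to\infty$ at fixed $\eta,\kappa,t$, and a quantity is \emph{negligible} if it is $O(\ell^{-m})$ for every $m$. Put $d=t\ell$ and $\delta=\ell^{-1/2}$.

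The $48$ images of the tetrahedron $\{0<x_3<x_2<x_1<\ell\}$ under signed permutations tile a cube of side $2\ell$. Let $\Delta$ be an isometric copy of this tetrahedron, and let $\Delta^s$ be obtained by moving each face outward by $s$. We call $\Delta^{6d}$ the \emph{cell} and $\Sigma=\Delta^{6d}\setminus\Delta$ the \emph{corridor}. The cell is a dilate of $\Delta$ by a factor $1+O(t)$, so $48$ cells also tile a cube. Fix $0\le\zeta\le1$ with $|\nabla\zeta|\le C/\delta$, equal to zero on $\Delta^{3\delta}$ and to one outside $\Delta^{4\delta}$. This and the later cutoffs are chosen on one tetrahedron and transported to the others.

A \emph{block} with parameters $(\rho_0,\vb)$ consists of two objects:
\begin{itemize}
\item a state $\Gamma$ with all electrons in $\Delta^{2\delta}$ and all photons in $\Delta^{2d}$;
\item a vector field $\vw\in H^1_0(\Delta^{3d})$ with $\|\vw\|_{H^1}\le\ell^{40}$.
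\end{itemize}
Its \emph{cost} is
\begin{multline}\label{cost}
\big\langle H_\kappa\big(\rho_0(1-\zeta^2),\tfrac12\vb\times x+e\vartheta*\vw\big)\big\rangle+\frac12\int|\curl\vw|^2\\
+C_1\int_\Sigma\Big(\ex{|\AF_\kappa|^2+|\nabla\AF_\kappa|^2}+|\nabla\vartheta*\vw|^2\Big).
\end{multline}
The constant $C_1$ depends only on $e$ and $M$ and is fixed in the next proof. Magnetic translations and the inversion $x\mapsto-x$ map blocks to blocks with the same parameters and cost.

A \emph{brick} is a cube, in any orientation, whose $48$ cells carry blocks with common parameters, the whole being invariant under inversion in the center. Its cost is the sum of the $48$ costs. A brick is \emph{plain} if all its fields $\vw$ vanish. It is \emph{tame} if $\eta\le\rho_0\le M$, $|\vb|\le1/\eta$, and its cost is at most $C_2\ell^3/\eta$. Here $C_2$ is a fixed constant, large compared with the one in \eqref{bounds}.

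\subsection{Gluing}

\begin{proposition}[Gluing]\label{prop:glue}
Let $0\le\varrho\le M$ have compact support, with $\sqrt\varrho\in H^1$ and $\int\varrho=N\in\NN$. Let $\vA$ be smooth with bounded gradient. Consider finitely many disjoint tame bricks $Q$, with parameters $(\rho_Q,\vb_Q)$ and costs $c_Q$, such that
\begin{equation}\label{tolerance}
|\varrho-\rho_Q|+|\nabla\varrho|+|\curl\vA-\vb_Q|\le\ell^{-10}\quad\text{on }Q .
\end{equation}
Let $\vw$ be the sum of all their fields. For large $\ell$ there is an $N$-electron state, with electrons in the support of $\varrho$, such that
\begin{multline*}
\ex{H_\kappa(\varrho,\vA+e\vartheta*\vw)}+\frac12\int|\curl\vw|^2\le\sum_Q\Big(c_Q+\big(Ct(1+\|\nabla\vA\|_\infty^2)+o(1)\big)|Q|\Big)\\
+C\int_{\RR^3\setminus\bigcup Q}\Big(\varrho\,(1+|\nabla\vA|^2)+|\nabla\sqrt\varrho|^2\Big).
\end{multline*}
\end{proposition}

\begin{proof}
\step{Step 1. Screening a block.}
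Let $q=\rho_Q(1-\zeta^2)-\rho_\Gamma$ be the mean charge of a block and $\vE=-\nabla(q*|x|^{-1})$ its field. Tameness and Lemma~\ref{lem:apriori} bound the kinetic energy, the radiation energy, the electron number and $\|\vE\|_2^2=8\pi D(q)$ by $C_\eta\ell^3$.

Choose smooth functions $0\le\chi\le1$ and $\beta\ge0$, varying on the scale $d$ and supported in $\Delta^{5d}$, such that $\chi=1$ and $\beta=0$ on $\Delta^{4d}$ and $\int\beta=1$. Put
\[
m=\int(\varrho-\rho_Q)(1-\zeta^2),\qquad \sigma=-\frac{\nabla\chi\cdot\vE}{4\pi}+m\beta .
\]
Since $\vE$ is harmonic outside $\Delta^{4\delta}$, the mean-value property gives $|\vE|+\ell|\nabla\vE|\le C_{\eta,t}$ on the support of $\nabla\chi$. Thus $|\sigma|+|\nabla\sigma|\le C_{\eta,t}/\ell$. We will fill the rest of the cell with electrons of density $\varrho\zeta^2+\sigma$. The mean charge of the cell is then
\begin{equation}\label{cellcharge}
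\varrho(1-\zeta^2)-\rho_\Gamma-\sigma=\frac{\dv(\chi\vE)}{4\pi}+\big[(\varrho-\rho_Q)(1-\zeta^2)-m\beta\big].
\end{equation}
The bracket is $O(\ell^{-10})$ and has integral zero. Solving a Neumann problem in the cell, we write it as $\dv\vE'/4\pi$, where $\vE'$ vanishes outside the cell and $\|\vE'\|_2=O(\ell^{-7})$.

\step{Step 2. The state.}
Let $\rho_f$ equal $\varrho\zeta^2+\sigma$ in each cell and $\varrho$ elsewhere. For large $\ell$ we have $0\le\rho_f\le2M$, and the integral of $|\nabla\sqrt{\rho_f}|^2$ over a cell is at most $C_\eta\ell^{5/2}$. Each cell is neutral by \eqref{cellcharge}. Therefore $\int\rho_f$ is $N$ minus the number of electrons in the blocks, which is an integer.

On each brick, the Poincar\'e gauge about its center $y$ gives
\begin{equation}\label{gauge}
\vA(y+z)=\nabla f(z)+\tfrac12\vb_Q\times z+\int_0^1\big(\curl\vA(y+sz)-\vb_Q\big)\times z\;s\dd s ,
\end{equation}
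and the last term is $O(\ell^{-9})$. We gauge transform the block states by $f$ and take their product, with the photon vacuum elsewhere. We then add the state of Lemma~\ref{lem:filler} with density $\rho_f$, $s=1$ and $\vv=\vA+e\vartheta*\vw+e\ex{\AF_\kappa}$, and call it the \emph{filler}. The electronic supports are disjoint, so antisymmetrization creates no cross terms.

\step{Step 3. The energy.}
Photon regions and fields $\vw$ lie at distance at least $3d$ from the boundary of their cell. Their contributions to $\AF_\kappa$, $\vartheta*\vw$ and the gradients of these fields in other cells are therefore negligible in mean square. The same is true of the cross terms between blocks in $\Hf$. Indeed, the kernels are Schwartz functions, and all norms of a block are polynomially bounded in $\ell$. With \eqref{gauge}, we see that the kinetic and radiation energies of the blocks agree with those in \eqref{cost} up to $o(\ell^3)$ per block. The classical field energies add exactly.

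Inside the bricks, the filler lives in the corridors. By Lemma~\ref{lem:filler} and the remark following it, its kinetic energy in a cell is bounded by the last term of \eqref{cost}, for a suitable $C_1$, plus $Ct\ell^3(1+\|\nabla\vA\|_\infty^2)+o(\ell^3)$. Outside the bricks it gives the last integral in the statement.

Finally, use \eqref{indirect}. The blocks and the filler are independent, and the repulsion of the filler is at most $D(\rho_f)$. Any square-integrable field with divergence $4\pi f$ has squared norm at least $8\pi D(f)$. Hence \eqref{cellcharge} gives
\[
\ex{V_\varrho}\le\sum_{\text{blocks}}\Big(\ex{V_{\rho_Q(1-\zeta^2)}}_\Gamma-\frac{\|\vE\|_2^2}{8\pi}+\frac{\|\chi\vE+\vE'\|_2^2}{8\pi}\Big).
\]
The last two terms sum to at most $o(1)$ for each block.
\end{proof}

\subsection{Cutting}

\begin{proposition}[Cutting]\label{prop:cut}
Let $0\le\rho\le M$ vanish outside $B_1$ and be Lipschitz in $B_1$, and let $\vu$ be smooth. Put $\varrho=\rho(\cdot/R)$ and $\vA=R\vu(\cdot/R)$. Suppose that a state in $B_R$ and a divergence-free $\va\in\dot H^1$ satisfy
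\[
\mathcal E:=\ex{H_\kappa(\varrho,\vA+e\vartheta*\va)}+\frac12\int|\curl\va|^2\le CR^3 .
\]
For large $R$ there are a length $\ell\in[R^{1/20},R^{1/10}]$, a tiling of $\RR^3$ by cubes $Q$ of side $2\ell$, and a smooth $\va_\ell\in\dot H^1$ with the following properties. The field $\vB=\curl\va_\ell$ obeys $\sum_Q|Q|\sup_Q|\vB|^2\le CR^3$. For any choice of points $x_Q\in Q$,
\begin{equation}\label{cut}
\sum_{Q\subset B_{R-10\ell}}c_Q+\frac12\sum_Q|Q|\,|\vB(x_Q)|^2\le\mathcal E+(C_\kappa t+o(1))R^3 ,
\end{equation}
where $c_Q$ is the cost of a brick with parameters $\big(\varrho(x_Q),\curl\vA(x_Q)+e\vB(x_Q)\big)$. If $\va=0$, one can take $\ell=R^{1/10}$, $\vB=0$ and plain bricks.
\end{proposition}

The constants depend on $\rho$ and $\vu$ only through $M$, the Lipschitz constant, the $C^2$ norm of $\vu$ on $B_2$, and the assumed bound on $\mathcal E$.

\begin{proof}
By Lemma~\ref{lem:apriori}, the quantities $\|\nabla\va\|_2^2=\|\curl\va\|_2^2$, $\ex{K_\kappa+\Hf+X}$ and $n$ are at most $CR^3$. As $R\le\ell^{20}$, negligible errors remain negligible after multiplication by powers of $R$.

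\step{Step 1. The scale.}
The sum over all dyadic $\ell$ of
\[
I(\ell)=\int|k|^2|\widehat\va(k)|^2\min\{(\ell|k|)^2,(\ell|k|)^{-2}\}\dd k
\]
is at most $C\|\nabla\va\|_2^2$. So $I(\ell)\le CR^3/\log R$ for some $\ell$ in the stated range. Put $\va_\ell=\theta(-\ii\ell\nabla)\va$. Then
\[
\ell^{-2}\|\va-\va_\ell\|_2^2+\sum_{m=2}^4\ell^{2m-2}\|\nabla^m\va_\ell\|_2^2\le CI(\ell).
\]
For any tiling by cubes $Q$ of side $2\ell$, let $Q^*$ be the concentric cube of side $4\ell$. Let $\vT_Q$ be the first-order Taylor polynomial of $\va_\ell$ at $x_Q$. The Sobolev inequality on $Q^*$ gives, uniformly in the points $x_Q$,
\begin{equation}\label{taylor}
\sum_Q\ell^{-2}\int_{Q^*}|\va-\vT_Q|^2\le\frac{CR^3}{\log R},\qquad \sum_Q|Q|\sup_{Q^*}|\nabla\va_\ell|^2\le CR^3 .
\end{equation}

\step{Step 2. Localization.}
Rotate and translate the tiling uniformly at random, and divide each cube into its $48$ tetrahedra $\Delta_\alpha$. Put $\Theta_\alpha=(\one_{\Delta_\alpha}*g_\delta^2)^{1/2}$, so that $\sum_\alpha\Theta_\alpha^2=1$. Let $\Gamma_\alpha$ be obtained by geometric localization \cite{Lewin} of the electrons with $\Theta_\alpha$ and of the photons with $\one_{U_\alpha}$, where $U_\alpha=\Delta_\alpha^{2d}$. This means that the reduced density matrices are multiplied by these functions in each variable. We estimate the averages over the tiling of the sums over $\alpha$.

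\emph{Kinetic energy.} The function $\sum_\alpha|\nabla\Theta_\alpha|^2$ is at most $C\delta^{-2}$ and vanishes at distance more than $\delta$ from the faces. So the average IMS error is at most $Cn/(\delta\ell)$. Discarding the photons outside $U_\alpha$ has a negligible effect on electrons in $\Delta_\alpha^{2\delta}$.

\emph{Radiation energy.} The average of $\sum_\alpha\one_{U_\alpha}\omega\one_{U_\alpha}$ has the kernel of $\omega$ multiplied by a function $1+O(t+|x|/\ell)$. It differs from $\omega$ by at most $C_\kappa(t+1/\ell)$ in norm.

\emph{Coulomb energy.} Write $q=\sum_i\delta_{x_i}-\varrho$, and let $h$ be as in (Q3). Mirror images have the same $h$. The average of $\sum_\alpha\ex{V_{\varrho\Theta_\alpha^2}}_{\Gamma_\alpha}$ is the expected off-diagonal energy of $q$ for the pair potential $h_\delta(x)/|x|$, where $h_\delta=h*g_\delta^2*g_\delta^2$. Now
\[
\frac{1-h_\delta(x)}{|x|}=\frac{1-h(x)}{|x|}+\frac{h(x)-h_\delta(x)}{|x|}.
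\]
By (Q3), the first potential gives an energy of at least $-Cn/\ell$. The function $h-h_\delta$ is the Fourier transform of a positive measure, whose mass is $1-h_\delta(0)\le C\delta/\ell$. For each $p$, the potential $e^{\ii p\cdot x}/|x|$ gives the off-diagonal Coulomb energy of the complex charge $e^{\ii p\cdot x}q$. Smearing the electrons over the disjoint spheres of radius $d_i/2$ bounds this below by $-C(X+n)$. Thus the averaged local Coulomb energy is at most $\ex{V_\varrho}+o(R^3)$.

\emph{Corridor terms.} Let $n_{\mathrm{ph}}$ be the photon density of the original state. In the state $\Gamma_\alpha$,
\[
\ex{|\AF_\kappa(x)|^2+|\nabla\AF_\kappa(x)|^2}\le C+C_\kappa\big((|G|+|\nabla G|)*n_{\mathrm{ph}}\big)(x).
\]
The average of $\sum_\alpha\one_{\Sigma_\alpha}$ is at most $Ct$. Hence the photon terms in the last line of \eqref{cost}, summed over the tetrahedra meeting $B_R$, have average at most $C_\kappa tR^3$. In the same way,
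\[
Z=\sum_\alpha\int\big(\one_{\Sigma_\alpha}+|\vartheta|*\one_{\Sigma_\alpha}\big)|\nabla\va|^2
\]
has average at most $CtR^3$.

By Lemma~\ref{lem:apriori}(i), the tetrahedra near $\partial B_R$ have total energy at least $-CR^2\ell$. Those outside have nonnegative energy. We discard both kinds, and call $\alpha$ \emph{interior} if its cube lies in $B_{R-10\ell}$. Some tiling, which we now fix, then satisfies
\begin{multline}\label{localized}
\sum_{\alpha\text{ interior}}\Big\langle H_\kappa(\varrho\Theta_\alpha^2,\vA+e\vartheta*\va)+C_1\int_{\Sigma_\alpha}\big(|\AF_\kappa|^2+|\nabla\AF_\kappa|^2\big)\Big\rangle_{\Gamma_\alpha}+C_3Z\\
\le\ex{H_\kappa(\varrho,\vA+e\vartheta*\va)}+(C_\kappa t+o(1))R^3 ,
\end{multline}
where $C_3$ is a constant large enough for the next step.

\step{Step 3. Confining the classical field.}
For $\Delta_\alpha\subset Q$, put $\vw_\alpha=\chi_\alpha(\va-\vT_Q)$. Here $0\le\chi_\alpha\le1$ equals one on $\Delta_\alpha^{2d}$, is supported in $\Delta_\alpha^{3d}$, and satisfies $|\nabla\chi_\alpha|\le C/d$. Then $\|\vw_\alpha\|_{H^1}\le\ell^{40}$. Write $\vB_Q=\vB(x_Q)=\curl\vT_Q$. Since $\int\curl\vw_\alpha=0$,
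\[
\int_{\Delta_\alpha^{6d}}|\vB_Q+\curl\vw_\alpha|^2=|\Delta_\alpha^{6d}|\,|\vB_Q|^2+\int|\curl\vw_\alpha|^2 .
\]
On $\Delta_\alpha$ the integrand on the left is $|\curl\va|^2$. In the corridor it is at most a constant times $|\nabla\va|^2+|\nabla\vT_Q|^2+d^{-2}|\va-\vT_Q|^2$, and the same expression bounds $|\nabla\vw_\alpha|^2$ everywhere. Moreover,
\[
\int_{\Sigma_\alpha}|\nabla\vartheta*\vw_\alpha|^2\le\|\vartheta\|_1\int(|\vartheta|*\one_{\Sigma_\alpha})|\nabla\vw_\alpha|^2 .
\]
Summing over all tetrahedra in $\RR^3$ and using \eqref{taylor}, we obtain
\begin{multline}\label{classical}
\sum_\alpha\Big(\frac12\int|\curl\vw_\alpha|^2+C_1\int_{\Sigma_\alpha}|\nabla\vartheta*\vw_\alpha|^2\Big)+\frac12\sum_Q|Q||\vB_Q|^2\\
\le\frac12\int|\curl\va|^2+C_3Z+(Ct+o(1))R^3 .
\end{multline}

\step{Step 4. Forming the bricks.}
Let $\alpha$ be interior, with $\Delta_\alpha\subset Q$, and put $\vb=\curl\vA(x_Q)+e\vB_Q$. We have $\vartheta*\vT_Q=\vT_Q$, and an affine vector field is a gradient plus half its curl crossed with $x$. On $\Delta_\alpha^{2\delta}$ it follows that
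\[
\vA+e\vartheta*\va=\nabla f+\tfrac12\vb\times x+e\vartheta*\vw_\alpha+O(\ell^2/R)
\]
for some function $f$. The backgrounds $\varrho\Theta_\alpha^2$ and $\varrho(x_Q)(1-\zeta^2)$ differ by $O(1)$ in a layer of width $O(\delta)$ along the faces, and by $O(\ell/R)$ elsewhere. So $D$ of their difference is $O(\ell^2)$. By a gauge transformation and Lemma~\ref{lem:apriori}(iii) with $s=O(\ell^{-1/2})$, we may replace the Hamiltonians in \eqref{localized} by those in \eqref{cost}. The total error is $o(R^3)$.

The cost is linear in the state, so some component of $\Gamma_\alpha$ with fixed electron number has no larger cost. This gives a block. In each pair of opposite tetrahedra of $Q$, keep the cheaper block and replace the other by its inverted copy. Translating the $48$ blocks into the cells of a cube gives a brick. Adding \eqref{localized} and \eqref{classical} proves \eqref{cut}. If $\va=0$, Steps~1 and~3 are not needed.
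\end{proof}

\subsection{Proof of Theorem~\ref{thm:gas}}

We may assume $\rho_0>0$. Choose $M$ and $\eta$ such that $\eta\le\rho_0\le M$ and $|\vb|\le1/\eta$.

\step{Step 1. The limits.}
Apply Proposition~\ref{prop:cut} with $\va=0$ to an almost minimizing state in $B_L$, where $L=\ell^{10}$. Selecting the cheapest cube gives a plain brick $Q$ with
\begin{equation}\label{goodbrick}
c_Q/|Q|\le\eps_{\kappa,\ell^{10}}(\rho_0,\vb)+C_{\eta,\kappa}t+o(1),
\end{equation}
uniformly in the admissible parameters. By \eqref{bounds}, it is tame for small $t$ and large $\ell$.

Fill a much larger ball $B_{L'-1}$ with a lattice of copies of this brick. Apply Proposition~\ref{prop:glue} with the background \eqref{smoothball}, and then Lemma~\ref{lem:apriori}(iii). We obtain
\[
\limsup_{L'\to\infty}\eps_{\kappa,L'}\le\eps_{\kappa,\ell^{10}}+C_{\eta,\kappa}t+o(1).
\]
Taking the lower limit in $\ell$ and then $t\downarrow0$ shows that $\eps_\kappa$ exists. Lemma~\ref{lem:soft}(i) with $\va=0$ gives $\eps_{\kappa'}\le\eps_\kappa+C\kappa^2$ for $0<\kappa'\le\kappa/2$. With \eqref{bounds}, this proves that $\eps$ exists and satisfies (i). It is Borel as an iterated limit of continuous functions, and radial in $\vb$ by rotation invariance.

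\step{Step 2. Confined classical fields do not lower the bulk energy.}
Suppose that, for all large $L$, we have a state with density of total mass $\int\varrho_L$ in $B_L$ and a field $\vw_L$ such that
\[
\ex{H_\kappa(\varrho_L,\tfrac12\vb\times x+e\vartheta*\vw_L)}+\frac12\int|\curl\vw_L|^2\le\lambda|B_L| .
\]
Suppose also that $\vw_L$ is a finite sum of disjoint lattice translates of a fixed, compactly supported $H^1$ field with integral zero. We claim that
\begin{equation}\label{absorb}
\eps(\rho_0,\vb)\le\lambda+C\kappa^2 .
\end{equation}
For $\psi$ as in Lemma~\ref{lem:soft}(i), we have $\psi-\theta_\kappa=\sqrt{1-\theta_{\kappa'}^2}-1$. This is a fixed function in $C_c^\infty$ of $k/\kappa'$. Since each summand of $\vw_L$ has integral zero,
\[
\|\psi(-\ii\nabla)\vw_L-\vartheta*\vw_L\|_\infty=O(\kappa')
\]
uniformly in $L$. Lemmas~\ref{lem:apriori}(iii) and~\ref{lem:soft}(i) give $\eps_{\kappa'}\le\lambda+C\kappa^2+O(\kappa')$, and \eqref{absorb} follows.

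The field of a brick has integral zero by inversion symmetry. Gluing copies of an arbitrary tame brick and applying \eqref{absorb} therefore gives
\begin{equation}\label{anybrick}
\eps(\rho_0,\vb)\le c_Q/|Q|+C\kappa^2+C_\eta t+o(1),
\end{equation}
uniformly over all tame bricks.

\step{Step 3. Convexity.}
Let $O$ be the unit cube and let $\va\in C_c^\infty(O;\RR^3)$ satisfy $\int\va=0$. We show that
\begin{equation}\label{quasi}
\eps(\rho_0,\vb)\le\int_O\Big(\eps(\rho_0,\vb+e\curl\va)+\frac12|\curl\va|^2\Big).
\end{equation}
Decrease $\eta$ so that $|\vb+e\curl\va|\le1/\eta$. Divide $O$ into cubes $O_i$ on which $\vb+e\curl\va$ oscillates by less than $\ell^{-10}/2$. For a large fixed $R$, fill each $RO_i$ with copies of the brick \eqref{goodbrick} for the parameters at its center. Repeat this arrangement, together with the field $R\va(\cdot/R)$, periodically inside $B_{L-1}$. Let $\vw_L$ be the sum of the repeated fields.

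Proposition~\ref{prop:glue} applies with $\vA=\frac12\vb\times x+e\vartheta*\vw_L$, since the convolution changes $\curl\vw_L$ by $O(1/R)$. Apply \eqref{absorb}, let $R\to\infty$, and let the size of the $O_i$ tend to zero. Since $\eps_{\kappa,\ell^{10}}$ is continuous, we obtain \eqref{quasi} with $\eps_{\kappa,\ell^{10}}$ in the integrand and an error $C\kappa^2+C_{\eta,\kappa}t+o(1)$. Dominated convergence as $\ell\to\infty$, $t\downarrow0$ and $\kappa\downarrow0$ proves \eqref{quasi}.

Let $e>0$ and put $W(\vb)=\eps(\rho_0,\vb)+|\vb|^2/(2e^2)$. As $\int\curl\va=0$, inequality \eqref{quasi} reads $W(\vb)\le\int_OW(\vb+e\curl\va)$. Given $\vb=s\vb_1+(1-s)\vb_2$ with $0<s<1$, choose vectors with $\mathbf n\times\vv=(\vb_1-\vb_2)/e$. Take
\[
\va(x)=m^{-1}\chi(x)f(m\,\mathbf n\cdot x)\,\vv .
\]
Here $\chi\in C_c^\infty(O)$ equals one on most of $O$. The function $f$ is smooth and periodic, $|f'|\le1$, and $f'$ equals $1-s$ and $-s$ on fractions close to $s$ and $1-s$ of its period. A correction of size $O(1/m)$, supported where $\chi<1$, makes $\int\va=0$. For large $m$, the field $\vb+e\curl\va$ is uniformly bounded, and it equals $\vb_1$ and $\vb_2$ on sets of volume close to $s$ and $1-s$. Since $W$ is locally bounded, $W(\vb)\le sW(\vb_1)+(1-s)W(\vb_2)$. This is (iii).

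\step{Step 4. Growth.}
Let $\vb=|\vb|\ve_3$ and $\varrho=\rho_0\one_{B_L}$, and take a state with energy within $1$ of the infimum. The commutator of the first two components of the velocity gives
\[
2K_\kappa\ge n|\vb|+e\sum_i(\curl\AF_\kappa)_3(x_i).
\]
The sum equals $\varPhi(f)$, where $f$ depends on the configuration and
\[
\|\omega^{-1/2}f\|^2\le C\int_{|k|\le\Lambda}\Big|\sum_ie^{\ii k\cdot x_i}\Big|^2\dd k\le C\Big(D(\mu-\varrho)+\int\varrho^2\Big).
\]
The second inequality uses $r_0\Lambda\le1$. Now $|\ex{\varPhi(f)}|\le\ex{\|\omega^{-1/2}f\|^2+\Hf}$, and $n/|B_L|\to\rho_0$ by Lemma~\ref{lem:apriori}. Part (ii) of that lemma gives $\rho_0|\vb|\le C(\eps_\kappa+C)$, with $C$ independent of $\kappa$. This proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:main}}

After rescaling, we may assume that $\rho$ is supported in $B_1$. We may also take $\vu$ compactly supported. Note that $\sqrt\rho$ is Lipschitz. Put $\vnu=\curl\vu$ and $N=R^3\int\rho$.

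Let $\GC(\rho',\vJ)$ be the infimum of $\ex{H_0(\rho_R,\vu_R)}$ over $N$-electron states with density $\rho'$ and physical current $\vJ$. It differs from $F(\rho',\vJ+\rho'\vu_R)$ by a continuous affine function, so it is convex and lower semicontinuous. Expanding the kinetic energy and using \eqref{indirect} gives
\[
\GC(\rho_R,0)=F(\rho_R,\rho_R\vu_R)-D(\rho_R)-\frac12\int\rho_R|\vu_R|^2 .
\]
We must show that $R^{-3}\GC(\rho_R,0)\to\LC(\rho,\vnu)$.

\step{Step 1. The lower bound.}
By Lemma~\ref{lem:filler}, $E_0(B_R,\rho_R,\vu_R)\le\GC(\rho_R,0)\le CR^3$. Apply Lemma~\ref{lem:soft}(ii) and then Proposition~\ref{prop:cut}. For an interior cube $Q$, let $(\rho_Q,\vb_Q)$ be the parameters of its brick. We claim that
\begin{equation}\label{percube}
c_Q/|Q|\ge\eps(\rho_Q,\vb_Q)-C\eta\big(1+|\vB(x_Q)|^2\big)-C\kappa^2-C_\eta t-o(1).
\end{equation}
For a tame brick this is \eqref{anybrick}, since the volume of the brick is $(1+O(t))|Q|$. If the parameters are admissible but the cost exceeds $C_2\ell^3/\eta$, it follows from Theorem~\ref{thm:gas}(i). In the remaining cases, Lemma~\ref{lem:apriori}(i) and Theorem~\ref{thm:gas}(i) give
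\[
\eps(\rho_Q,\vb_Q)-c_Q/|Q|\le C\rho_Q(1+|\vb_Q|)+o(1).
\]
If $\rho_Q<\eta$ or $|\vb_Q|>1/\eta$, the first term on the right is at most $C\eta(1+|\vb_Q|^2)$. This proves \eqref{percube}.

On cubes that are not interior, $\rho_R$ vanishes for large $R$, and so does $\eps(\rho_R,\cdot)$. In each cube, choose $x_Q$ where the function $\eps(\rho_R,\curl\vu_R+e\vB)+\frac12|\vB|^2$ is at least its mean over $Q$. Then \eqref{cut} and \eqref{percube} yield
\[
\GC(\rho_R,0)\ge\int\Big(\eps(\rho_R,\curl\vu_R+e\vB)+\frac12|\vB|^2\Big)-\big(C\eta+C\kappa^2+C_{\eta,\kappa}t+o(1)\big)R^3 .
\]
By Hardy's inequality, the smooth potential $\va_\ell\in\dot H^1$ can be cut off far away at an arbitrarily small cost. After rescaling, the integral is therefore at least $R^3\LC(\rho,\vnu)$. Let $R\to\infty$, and then let $t$, $\kappa$ and $\eta$ tend to zero in this order.

\step{Step 2. A random trial state.}
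Fix $\va\in C_c^\infty$. Put $\va_R=R\va(\cdot/R)$, $\vb=\vnu+e\curl\va$ and $\vA=\vu_R+e\vartheta*\va_R$. Then $\nabla\vA$ is bounded and $\curl\vA=\vb(\cdot/R)+O(1/R)$. Take $\eta$ so small that $|\vb|\le1/\eta$, and fix $\kappa$, $t$ and $\ell$. In this step and the next, the constants in $O(1/R)$ may depend on all parameters other than $R$.

Let $O_1,\dots,O_p$ be the cubes of a grid of mesh $h$ that lie in $\{\rho>\eta\}$. We take $h$ so small that $\rho$ and $\vb$ oscillate by less than $\ell^{-10}/3$ on each. For each $i$, choose the plain brick $Q_i$ of \eqref{goodbrick} for the parameters at the center of $O_i$. Choose also $\pi_i\in C_c^\infty(O_i)$ with $0\le\pi_i\le1$ and $\int\pi_i\ge(1-t)|O_i|$.

For each $i$, take a lattice tiling by copies of $Q_i$ and translate it uniformly at random. Retain the copy centered at $y$ with probability $\pi_i(y/R)$, making all choices independently. For large $R$, the retained bricks are disjoint and satisfy \eqref{tolerance} with $\varrho=\rho_R$. Apply Proposition~\ref{prop:glue}, followed by Lemma~\ref{lem:soft}(i) with $\kappa'=0$ and the field $\va_R$. Let $\rho_R-r$ and $\vJ$ be the expectations of the resulting density and physical current. Jensen's inequality for $\GC$ gives
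\begin{multline}\label{trial}
\limsup_{h\downarrow0}\limsup_{R\to\infty}\frac{\GC(\rho_R-r,\vJ)}{R^3}\le\int_{\{\rho>\eta\}}\eps_{\kappa,\ell^{10}}(\rho,\vb)+\frac12\int|\curl\va|^2\\
+C\eta+C\kappa^2+C_{\eta,\kappa}t+o(1).
\end{multline}

\step{Step 3. The residuals.}
Let $q_{i,y}(z)$ be the mean charge at $y+z$ of a brick of type $i$ centered at $y$. It is the sum of \eqref{cellcharge} over the $48$ cells. Then
\[
r(x)=\sum_i|Q_i|^{-1}\int\pi_i\big((x-z)/R\big)\,q_{i,x-z}(z)\dd z .
\]
The map $y\mapsto q_{i,y}\in L^1$ has derivative $O(1/R)$, and $\int q_{i,y}=0$. Hence
\begin{equation}\label{res1}
|r|+|\nabla r|=O(1/R),\qquad \int r=0 .
\end{equation}
Moreover, $4\pi r$ is the divergence of the expectation of $\sum(\chi\vE+\vE')$. By inversion symmetry, the fields $\chi\vE$ have total integral zero over a brick, so their expectation is $O(1/R)$. The fields $\vE'$ have disjoint supports and norm $O(\ell^{-7})$ each. Therefore
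\begin{equation}\label{res2}
\limsup_{R\to\infty}R^{-3}D(r)=o(1).
\end{equation}

The filler carries no physical current. Let $\rho_i^0$ and $\vJ_i^0$ be the total density and physical current of the blocks of $Q_i$, each computed in its own model \eqref{cost}. In the glued state, a brick centered at $y$ carries the current $\vJ_i^0-\rho_i^0\vv$. Here $\vv$ is the sum of the last term in \eqref{gauge} and $e$ times the mean of the quantized field of the other blocks. Let $\vv_{i,y}(z)$ be its expectation at $y+z$, given that this brick is present. Then
\[
\vJ(x)=\sum_i|Q_i|^{-1}\int\pi_i\big((x-z)/R\big)\big(\vJ_i^0(z)-\rho_i^0(z)\vv_{i,x-z}(z)\big)\dd z .
\]
On the support of $\rho_i^0$ we have $\vv_{i,y}=O(\ell^{-9})$. Its $y$-derivative is $O(1/R)$, because $y$ enters only through $\curl\vA$ and through the weights $\pi_j(\cdot/R)$ of the other bricks. Finally, $\int\vJ_i^0=0$ by inversion symmetry. Thus
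\begin{equation}\label{res3}
|\vJ|\le o(1)+O(1/R),\qquad |\nabla\vJ|=O(1/R).
\end{equation}
Both $r$ and $\vJ$ are supported where $\rho_R>\eta$.

\step{Step 4. Restoring the constraints.}
Put $\rho'=\rho_R+\frac{1-t}tr$ and $\vJ'=-\frac{1-t}t\vJ$. By convexity,
\[
\GC(\rho_R,0)\le(1-t)\,\GC(\rho_R-r,\vJ)+t\,\GC(\rho',\vJ').
\]
By \eqref{res1}, for large $R$ we have $0\le\rho'\le2M$ and $\int\rho'=N$, and $\rho'\ge\eta/2$ on the supports of $r$ and $\vJ$. Apply Lemma~\ref{lem:filler} to $\rho'$ and the velocity $\vu_R+\vJ'/\rho'$, with $s=1$ and the photon vacuum. Using \eqref{indirect}, we get
\[
\GC(\rho',\vJ')\le\frac12\int|\nabla\sqrt{\rho'}|^2+C\int\rho'\Big(1+\Big|\frac{\vJ'}{\rho'}\Big|^2+\Big|\nabla\frac{\vJ'}{\rho'}\Big|^2\Big)+t^{-2}D(r).
\]
By \eqref{res1}--\eqref{res3}, it follows that $\limsup_{R\to\infty}R^{-3}\GC(\rho',\vJ')\le C+o(1)$, with $C$ independent of $\eta$, $\kappa$ and $t$. Insert this and \eqref{trial} into the convexity inequality. Let $\ell\to\infty$, and then let $t$, $\kappa$ and $\eta$ tend to zero. By \eqref{bounds} and dominated convergence,
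\[
\limsup_{R\to\infty}R^{-3}\GC(\rho_R,0)\le\int\Big(\eps(\rho,\vnu+e\curl\va)+\frac12|\curl\va|^2\Big).
\]
Taking the infimum over $\va$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:nonlocal}}

By Theorem~\ref{thm:gas}, $\eps$ is continuous in $\vb$ and grows at most linearly. The infimum defining $\LC$ may therefore be taken over all divergence-free fields $\vB\in L^2$ in place of $\curl\va$. Let $P$ be the orthogonal projection onto these fields. For $f\in L^2$, define $f^\lambda$ in the same way as $\rho^\lambda$. By Plancherel's theorem,
\[
\|P(f^\lambda\ve_3)\|_2^2=\int|\widehat f(k)|^2\,\frac{\lambda(k_1^2+k_2^2)}{\lambda(k_1^2+k_2^2)+\lambda^{-2}k_3^2}\dd k .
\]
This tends to zero as $\lambda\downarrow0$ and to $\|f\|_2^2$ as $\lambda\to\infty$.

\step{Step 1. Flat systems.}
Let $\vnu$ be any constant vector parallel to $\ve_3$. For each $x$, the function $\vB\mapsto\eps(\rho(x),\vnu+e\vB)+\frac12|\vB|^2$ is convex and invariant under rotations about $\ve_3$. It is therefore at least $\eps(\rho(x),\vnu)+f(x)B_3$, where $f(x)$ is its right derivative at $0$ in the direction $\ve_3$. The function $f$ is measurable and bounded, and it vanishes where $\rho=0$.

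The same convex function is also at least $\frac12|\vB|^2-C\rho(x)$. Combining the two bounds with weights $1-s$ and $s$, and minimizing over divergence-free $\vB$, gives
\[
\LC(\rho^\lambda,\vnu)\ge(1-s)\int\eps(\rho,\vnu)-Cs-\frac1{2s}\|P(f^\lambda\ve_3)\|_2^2 .
\]
Let $\lambda\downarrow0$ and then $s\downarrow0$. The choice $\vB=0$ gives the reverse inequality, so $\LC(\rho^\lambda,\vnu)\to\int\eps(\rho,\vnu)$.

\step{Step 2. Elongated systems.}
For every $\rho_0>0$ there are rational numbers $\nu$ and $\beta$ with
\begin{equation}\label{gain}
\eps\big(\rho_0,(\nu+e\beta)\ve_3\big)+\tfrac12\beta^2<\eps(\rho_0,\nu\ve_3).
\end{equation}
Otherwise, continuity would give $|\eps(\rho_0,p\ve_3)-\eps(\rho_0,p'\ve_3)|\le|p-p'|^2/(2e^2)$ for all real $p,p'$. Then $\eps(\rho_0,\cdot)$ would be constant, contrary to Theorem~\ref{thm:gas}(ii).

There are countably many rational pairs, so one of them satisfies \eqref{gain} with $\rho_0=\rho(x)$ on a set $S\subset\{\rho>0\}$ of positive measure. Put $\vnu=\nu\ve_3$ and $f=\beta\one_S$, and use the trial field $\vB=P(f^\lambda\ve_3)$. As $\lambda\to\infty$, we have $\|\vB-f^\lambda\ve_3\|_2\to0$. Undoing the volume-preserving change of variables, we conclude that
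\[
\limsup_{\lambda\to\infty}\LC(\rho^\lambda,\vnu)\le\int\Big(\eps(\rho,\vnu+ef\ve_3)+\frac12f^2\Big)<\int\eps(\rho,\vnu).\qed
\]

\end{document}
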